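\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exs}[thm]{Examples}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\uH}{\underline H}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dlb}{\langle\!\langle}
\newcommand{\drb}{\rangle\!\rangle}

\title[NC-thickenings over any ring and their convergence]{NC-smooth thickenings over any ring and convergence of NC-connections}
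\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic zero, Polishchuk and Tu used a formal Fedosov recursion to turn a torsion free connection into an NC-smooth thickening with a dg-resolution. We replace the recursion by a fixed point equation without denominators. This extends their theorem to every commutative base ring, under a splitting condition that in characteristic zero is equivalent to theirs. Over $\C$ it shows that the NC-connection can be chosen convergent, and that exactness and uniqueness hold for convergent series. Two examples mark the limits of these results. In characteristic $p$ a connection alone gives a thickening of order $p-1$, but not always one of order $p$. There is also a complex manifold with a formal NC-smooth thickening and no convergent one.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background.}
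Kapranov \cite{K} developed a geometry of algebras that are complete with respect to commutators. Its smooth objects, the \emph{NC-smooth thickenings} of a smooth variety $X$, are sheaves of algebras with abelianization $\OO_X$ whose completed stalks are free. They exist locally, and the problem is to glue them.

A general solution was given by Polishchuk and Tu. Let $\TT=\hat T_\OO(\Om^1)$ be the completed tensor algebra. An \emph{NC-connection} is a differential $D$ on the graded algebra $\Om^\bullet\otimes\TT$ which extends the de Rham differential and satisfies
\[
D(1\otimes\alpha)=\alpha\otimes1+\nabla_1(\alpha)+\nabla_2(\alpha)+\cdots,\qquad \nabla_i(\alpha)\in\Om^1\otimes T^i(\Om^1).
\]
Their main theorem \cite[Thm.\ 1.2.2]{PT} is stated over a field of characteristic zero. It says that every torsion free connection is the term $\nabla_1$ of an NC-connection, that $(\Om^\bullet\otimes\TT,D)$ resolves an NC-smooth thickening, and that any two NC-connections are conjugate.

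The proof follows Fedosov \cite{F} and applies a $\mathrm{GL}_n$-equivariant homotopy infinitely many times. It needs characteristic zero, and it gives no bound on the $\nabla_i$. The other work on NC-smooth thickenings known to us, such as \cite{Co,O,DP,P}, is also formal and in characteristic zero. Noncommutative spaces with convergent transition functions have been defined by Schuhmacher \cite{S} and by Agler, McCarthy and Young \cite{AMY}, but we know of no construction of such a space from a curved connection. In this paper we strengthen the theorem of Polishchuk and Tu in both respects.

\subsection{Main results I: arbitrary base rings.}
Let $X$ be smooth over a commutative ring $k$. The de Rham complex is of no use in this generality: on the affine line in characteristic $p$, the kernel of the obvious NC-connection contains $(dx)^{\otimes p}$. Following Grothendieck \cite{G}, we use stratifications instead.

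Let $X^{(m)}$ be the completion of $X^{m+1}$ along the diagonal, with projections $p_0,\dots,p_m$. Let $\PP$ be the structure sheaf of $X^{(1)}$, viewed as an $\OO_X$-algebra via $p_0$, and let $J\subset\PP$ be the ideal of the diagonal.

\begin{defi}
An \emph{NC-stratification} on $X$ is an isomorphism of topological $\PP$-algebras $\epsilon:p_1^*\TT\to p_0^*\TT$ which is the identity on the diagonal, satisfies the cocycle condition on $X^{(2)}$, and satisfies
\[
\epsilon(p_1^*df)\equiv p_0^*df+p_1^*f-p_0^*f
\]
modulo the square of the ideal generated by $J$ and $p_0^*\Om^1$. It makes the sheaves $\CC^m=p_0^*\TT$ on $X^{(m)}$ into a cosimplicial algebra. We denote the associated sheaf of dg-algebras by $\CC_X$.
\end{defi}

When $k\supset\mathbb Q$, NC-stratifications are the same as NC-connections.

\begin{thm}\label{thmA}
Let $X$ be a smooth scheme over a commutative ring $k$. Assume that the surjections of $\OO_X$-modules
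\begin{equation}\label{split}
J\to\Om^1,\qquad T^m(\Om^1)\to S^m(\Om^1)\quad(m\ge2)
\end{equation}
split. Then
\begin{itemize}
\item[(1.)] each choice of splittings determines an NC-stratification on $X$;
\item[(2.)] $\uH^i(\CC_X)=0$ for $i\ge1$;
\item[(3.)] $\uH^0(\CC_X)\subset\TT$ is an NC-smooth thickening of $X$, and its projection to $\OO_X$ has a $k$-linear section whose components are differential operators.
\end{itemize}
Any two NC-stratifications on $X$ are conjugate by an automorphism of $\TT$. Conversely, if a smooth $k$-scheme has an NC-stratification with a section as in {\rm(3.)}, then the maps \eqref{split} split.
\end{thm}

If $k\supset\mathbb Q$, the hypothesis is equivalent to the existence of a torsion free connection, and we recover \cite[Thm.\ 1.2.2]{PT} (see Proposition \ref{charzero}). Over any ring it holds for smooth group schemes, in particular for abelian schemes.

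One would like a connection alone to suffice in every characteristic. The next theorem determines how far this is true. Here a $(d)_I$-smooth thickening is a thickening truncated in tensor degree $d$, as in \cite{PT}.

\begin{thm}\label{thmB}
{\rm(i)} If $d!$ is invertible in $k$, then every smooth $k$-scheme with a torsion free connection has a $(d)_I$-smooth thickening.

\noindent{\rm(ii)} Over any algebraically closed field of characteristic $p>0$ there is a smooth quasi-projective variety of dimension $9$ with a flat torsion free connection and no $(p)_I$-smooth thickening.
\end{thm}

\subsection{Main results II: convergence.}
Let $X$ be a complex manifold. In local coordinates, with $e_i=dx_i$, a section of $\TT$ is a series $\sum_wa_w(x)e^w$ indexed by words $w$. We call it \emph{convergent} if locally $|a_w(x)|\le C^{|w|+1}$ for some $C$. Such a series can be evaluated on small tuples in any Banach algebra, within a radius that does not depend on the algebra.

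Convergent series form a subalgebra $\TT^c\subset\TT$. An NC-connection, or an automorphism of $\TT$, is \emph{convergent} if it sends the $e_i$ to convergent series. An analytic NC-smooth thickening is \emph{convergent} if it can be given by convergent transition functions (see Section \ref{convsec}).

\begin{thm}\label{thmC}
Let $X$ be a complex manifold with a holomorphic torsion free connection $\nabla$. Then
\begin{itemize}
\item[(1.)] there is a canonical convergent NC-connection $D$ with $\nabla_1=\nabla$, which is algebraic if $X$ and $\nabla$ are;
\item[(2.)] $\uH^i(\Om^\bullet\otimes\TT^c,D)=0$ for $i\ge1$;
\item[(3.)] the thickening $\uH^0(\Om^\bullet\otimes\TT,D)$ is convergent. Its subsheaf $\uH^0(\Om^\bullet\otimes\TT^c,D)$ is dense, and the stalks of this subsheaf are isomorphic to the ring of convergent free power series in $\dim X$ variables.
\end{itemize}
Any two convergent NC-connections on $X$ are conjugate by a convergent automorphism of $\TT$.
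\end{thm}

By formal uniqueness, the thickening in (3.) is isomorphic to that of \cite{PT}. The connection cannot be replaced by the mere existence of a formal thickening.

\begin{thm}\label{thmD}
There is a complex manifold that has an analytic NC-smooth thickening but no convergent one.
\end{thm}

The examples in Theorems \ref{thmB} and \ref{thmD} are not compact, and we do not give compact ones. We also leave open whether a splitting of $J\to\Om^1$ alone yields some NC-smooth thickening.

Our construction records a point by the radial vector field centered at it, and a noncommutative point by a vector field with noncommuting components. This description is due to Brecher, Furuuchi, Ling and Van Raamsdonk \cite{BFLV}, who, following de Boer and Schalm \cite{BS}, studied such fields order by order in the theory of D-branes. The new ingredient is a closed equation for these fields, which makes sense both over $\Z$ and in a Banach space.

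Section \ref{sec2} introduces this equation and proves Theorem \ref{thmA}. Theorem \ref{thmB} is proved in Section \ref{sec3}, Theorem \ref{thmC} in Section \ref{sec4}, and Theorem \ref{thmD} in Section \ref{sec5}.

\medskip
\noindent{\it Conventions.} A \emph{chart} is an affine open set $U=\operatorname{Spec}B$ with \'etale coordinates $x_1,\dots,x_n$, or a coordinate domain in the analytic case. Taylor series are written $f(x+y)=\sum\partial^{[\alpha]}f\cdot y^\alpha$, with divided derivatives. The variables $y_i$ are central, the $e_i$ do not commute, and all have degree one. Pull-backs of $\TT$ are completed. Automorphisms of $\TT$ are continuous, $\OO$-linear, and trivial on the associated graded algebra.

\section{NC-thickenings from jet splittings}\label{sec2}

\subsection{NC-smooth thickenings over a ring}
As in \cite[Sec.\ 2.1]{PT}, let $I_jR$ be the ideal of a $k$-algebra $R$ spanned by products which contain iterated commutators, each of length at least $2$, of total length at least $j$. Set $I_0R=R$. Then $I_iI_j\subset I_{i+j}$ and $[R,I_j]\subset I_{j+1}$, so $\gr_IR$ is an algebra over $R^{ab}$.

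Choose an ordered homogeneous $\Z$-basis of the part of degree $\ge2$ of the free Lie ring on $e_1,\dots,e_n$. Let $M_\nu$ be the ordered monomials in this basis, including $1$, and let $u_j$ be the number of them of degree $j$. By the PBW theorem, the products $e_1^{\alpha_1}\cdots e_n^{\alpha_n}M_\nu$ form a basis of $\Z\langle e\rangle$.

Suppose that $R^{ab}$ is the ring $B$ of a chart and that $\wt x_i\in R$ lift the coordinates. Then the $M_\nu(\wt x)$ of degree $j$ generate the $B$-module $\gr^j_IR$, and their classes do not depend on the lifts. Indeed, $\gr_IR$ is generated over $B$ by the classes of iterated commutators, and such a class is a derivation in each argument.

\begin{defi}
A \emph{$(d)_I$-smooth thickening} of $X$ is a sheaf of $k$-algebras $\RR$ with $\RR^{ab}=\OO_X$, such that $I_{d+1}\RR=0$ and $\gr_I^j\RR$ is locally free of rank $u_j$ for $j\le d$. An \emph{NC-smooth thickening} is an inverse limit of $(d)_I$-smooth thickenings $\RR_d$ with $\RR_d=\RR_{d+1}/I_{d+1}$.
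\end{defi}

Over a field of characteristic zero this agrees with Kapranov's notion, by \cite[Cor.\ 2.3.15]{PT}. His lifting property holds over any ring, in the following form (compare \cite{Co}).

\begin{lem}\label{lift}
Let $\RR$ be a $(d)_I$-smooth thickening of a chart $U=\operatorname{Spec}B$, and let $\wt x_i\in\RR(U)$ lift the coordinates. Let $\La\to A$ be a composition of central square zero extensions of a commutative $k$-algebra $A$, with $I_{d+1}\La=0$. Given $\varphi:B\to A$ and lifts $\la_i\in\La$ of the $\varphi(x_i)$, there is a unique homomorphism $\RR(U)\to\La$ over $\varphi$ sending $\wt x_i$ to $\la_i$.
\end{lem}

\begin{proof}
Write $B=k[x,t_1,\dots,t_m]/(f_1,\dots,f_m)$ with $\det(\partial f/\partial t)$ invertible. Lift the $f_l$ to free polynomials and put $R=k\langle x,t\rangle/((\wt f)+I_{d+1})$. Across a central square zero extension, the equations $\wt f=0$ are linear in the corrections to the $t_l$, with invertible matrix. So $R$ has the stated property.

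In particular we get a map $R\to\RR(U)$ with $x_i\mapsto\wt x_i$. It sends the generators $M_\nu(x)$ of $\gr^j_IR$ to a basis of $\Gamma(U,\gr^j_I\RR)$ for $j\le d$. Hence it is an isomorphism.
\end{proof}

\subsection{The standard NC-stratification}
In a chart, an NC-stratification is an $n$-tuple $g(x,y,e)=\epsilon(e)$ in $B[[y]]\dlb e\drb$, equal to $e+y$ up to terms of degree $\ge2$, such that
\begin{equation}\label{cocycle}
g(x,0,e)=e,\qquad g\bigl(x+y,y',g(x,y,e)\bigr)=g(x,y+y',e).
\end{equation}
A section of $\CC^m$ is a function $F(q_0,\dots,q_m;e)$ of infinitesimally close points $q_i$ and of $e$. The differential is
\[
\delta F=F\bigl(q_1,\dots,q_{m+1};g(q_0,q_1-q_0,e)\bigr)+\sum_{i=1}^{m+1}(-1)^iF(q_0,\dots,\widehat{q_i},\dots,q_{m+1};e).
\]
Thus $\uH^0$ consists of the \emph{horizontal} sections of $\TT$, those with $F(x+y,g(x,y,e))=F(x,e)$.

If $k\supset\mathbb Q$, then \eqref{cocycle} says that $g=\exp(\sum y_jD_j)(e)$ for commuting derivations $D_j$ of $\TT$ extending $\partial/\partial x_j$. Setting $D=\sum dx_j\,D_j$ identifies NC-stratifications with NC-connections, with the same $\uH^0$.

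We call $g=e+y$ the \emph{standard} NC-stratification of the chart $U$, and denote its sheaf of horizontal sections by $\RR_U$. For $f\in\OO_U$ put
\[
[f]=\sum_\alpha(-1)^{|\alpha|}\partial^{[\alpha]}f\cdot e_1^{\alpha_1}\cdots e_n^{\alpha_n}.
\]
The following is the integral form of the computation in \cite[Sec.\ 2.2]{PT}.

\begin{prop}\label{standard}
For the standard NC-stratification, $\uH^i(\CC_U)=0$ for $i\ge1$, and $\RR_U$ consists of the series $\sum_\nu[f_\nu]M_\nu(e)$. It is an NC-smooth thickening, whose $d$-th truncation is its image in $\TT/\TT^{>d}$. This image consists of all sections that are horizontal modulo degree $>d$.
\end{prop}

\begin{proof}
Translation of $e$ by central variables fixes the $M_\nu$, and it acts on ordered monomials in the $e_i$ as on commutative ones. Hence $\CC_U$ is a product, indexed by $\nu$, of copies of the same complex for commuting $e_i$.

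In that complex use $z=q_0-e$ in place of $e$. The differential of $F(q_0,\dots,q_m;z)$ becomes the alternating sum of the omissions of the $q_i$. The operator $hF=F(z,q_0,\dots,q_{m-1};z)$ contracts the complex onto the functions of $z$ alone, and it preserves the filtration by degree. This proves the vanishing, the description of $\RR_U$, and the last assertion.

An iterated commutator of length $j$ in $\TT$ lies in $\TT^{\ge j}$. Conversely, $M_\nu(e)=\pm M_\nu([x_1],\dots,[x_n])$ lies in $I_{\deg M_\nu}\RR_U$. So on the image of $\RR_U$ in $\TT/\TT^{>d}$ the $I$-filtration is the filtration by degree, and its graded pieces are free on the $M_\nu$.
\end{proof}

\subsection{Jet splittings}
A \emph{jet splitting} consists of sections $s_m$ of the maps $T^m(\Om^1)\to S^m(\Om^1)$ and of an $\OO$-linear map $E:\Om^1\to J$ lifting $-\id$. In a chart, $E$ is a tangent vector at $q$ which depends on a nearby point $z$:
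\[
E(q,z)=(q-z)+\text{higher terms in }q-z .
\]
We think of $E(\cdot,z)$ as the radial vector field centered at $z$.

The map $E$ induces an isomorphism $\hat S(\Om^1)\simeq\PP$. Composing its inverse with the $s_m$, we get a map $\rho:\PP\to\TT$. Write $\rho(p_1^*f)=\sum_w(\rho_wf)e^w$. Then $\rho_w$ is a differential operator of order $\le|w|$, and
\begin{equation}\label{rho}
\rho_\emptyset f=f,\qquad\rho_if=-\partial_if,\qquad\sum_wE(q,z)^w(\rho_wf)(q)=f(z).
\end{equation}
For $w\ne\emptyset$ the operator $\rho_w$ kills constants.

\begin{exs}\label{examples}
{\bf A.} Every chart has a jet splitting.

\noindent{\bf B.} So does every smooth group scheme. Left translation identifies \eqref{split} with the pull-backs of surjections onto projective $k$-modules.

\noindent{\bf C.} Let $\nabla$ be a torsion free connection, with Christoffel symbols $\Gamma$. Let $Z$ be the derivation of $S(\Om^1)$ which sends $f\in\OO$ to $df$ and $\alpha\in\Om^1$ to the image of $\nabla\alpha$ in $S^2(\Om^1)$. If $d!$ is invertible, then $f\mapsto\sum_{m\le d}(-Z)^mf/m!$ is multiplicative modulo degree $>d$. It induces an isomorphism $\PP/J^{d+1}\simeq S(\Om^1)/S^{>d}$, whose inverse defines $E$ modulo $J^{d+1}$. Symmetrization defines $s_m$ for $m\le d$.

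If $k\supset\mathbb Q$, this gives a canonical jet splitting. It is characterized by $z=\exp_q(-E(q,z))$, and
\begin{equation}\label{Eexp}
E(q,z)=(q-z)-\tfrac12\Gamma(q-z,q-z)+\cdots .
\end{equation}
\end{exs}

\subsection{Balanced vector fields}\label{balsec}
Fix a jet splitting. Let $A$ be a commutative $k$-algebra, let $x$ be an $A$-point of a chart, and let $\La$ be an associative $A$-algebra with a nilpotent ideal $\mm$. We regard $\La[[y]]$ as the ring of $\La$-valued functions of the point $q=x+y$, and $\La[[y]]^n$ as the space of $\La$-valued vector fields. Congruences modulo $\mm^j$ are taken coefficientwise. An operator has \emph{level $j$} if it maps series with coefficients in $\mm^i$ to series with coefficients in $\mm^{i+j}$, for all $i$.

Put $\xi_0(q)=E(q,x)$. A vector field $\xi$ is \emph{admissible} if $\xi\equiv\xi_0$ modulo $\mm$. For such $\xi$ define a right $\La$-linear operator on $\La[[y]]$ by
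\[
(K_\xi f)(q)=\sum_w\xi(q)^w\,(\rho_wf)(q).
\]
The components of $\xi$ lie in the ideal $(y,\mm)$. So the sum converges, and $K_\xi$ preserves the powers of this ideal.

By \eqref{rho}, the operator $K_0:=K_{\xi_0}$ sends $f$ to the constant $f(x)$. The difference $\Delta=K_\xi-K_0$ has level $1$ and kills constants. Therefore $K_\xi^m=K_0(1+\Delta+\dots+\Delta^{m-1})+\Delta^m$, and for large $m$ we have
\begin{equation}\label{mu}
K_\xi^m=\mu_\xi:=K_0(1-\Delta)^{-1}:\La[[y]]\to\La .
\end{equation}
The functional $\mu_\xi$ plays the role of evaluation at the zero of $\xi$.

Let $L(q,z)=-\partial E(q,z)/\partial z$. It maps tangent vectors at $z$ to tangent vectors at $q$, and $L(z,z)=\id$. Applying $\mu_\xi$ in the variable $z$, define an admissible field $E_\xi$ and an operator $P_\xi$ on vector fields:
\[
E_\xi(q)=\mu_\xi\bigl(z\mapsto E(q,z)\bigr),\qquad(P_\xi\eta)(q)=\mu_\xi\bigl(z\mapsto L(q,z)\eta(z)\bigr).
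\]
For $\xi=\xi_0$ the operator is the idempotent $P_0\eta=L(\cdot,x)\eta(x)$. Since $P_\xi-P_0$ has level $1$, so does $N=P_\xi-P_\xi^2$. We use the standard formula for lifting idempotents (cf.\ \cite{CQ}):
\begin{equation}\label{Pi}
\Pi_\xi=P_\xi+(2P_\xi-1)\sum_{j\ge1}\binom{2j-1}{j}N^j .
\end{equation}
This is the expansion of $\frac12+(P_\xi-\frac12)(1-4N)^{-1/2}$, and $(2P_\xi-1)^2=1-4N$. So $\Pi_\xi^2=\Pi_\xi$ follows from an identity of series with integer coefficients. For admissible $\xi$ and $\theta$ we get an admissible field
\[
\Phi(\xi,\theta)=E_\xi+\Pi_\xi(\theta-E_\xi).
\]

\begin{defi}
An admissible field $\xi$ is \emph{balanced} if
\[
(1-\Pi_\xi)(\xi-E_\xi)=0,\qquad\text{equivalently}\qquad\Phi(\xi,\xi)=\xi .
\]
\end{defi}

These constructions do not depend on the coordinates, and they are functorial in $(A,\La,\mm,x)$. They are also \emph{independent of the base point}, in the following sense. Let $x'$ be congruent to $x$ modulo a nilpotent ideal of $A$ that maps into $\mm$. Then $x$ and $x'$ have the same formal neighborhood and the same admissible fields. The definition of $K_\xi$ does not mention $x$, so $\mu_\xi=K_\xi^m$, $E_\xi$, $P_\xi$, $\Pi_\xi$ and $\Phi$ are the same for $x$ and $x'$.

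\begin{lem}\label{key}
Let $\xi\equiv\xi'$ and $\theta\equiv\theta'$ modulo $\mm^j$, where $j\ge1$ and all four fields are admissible. Then
\[
\Phi(\xi,\theta)-\Phi(\xi',\theta')\equiv P_0(\theta-\theta')\pmod{\mm^{j+1}}.
\]
\end{lem}

\begin{proof}
The operator $K_\xi-K_{\xi'}$ has level $j$, hence so do the corresponding differences of $\mu$, $P$ and $\Pi$. By \eqref{mu}, $\mu_\xi-\mu_{\xi'}$ agrees with $K_0(K_\xi-K_{\xi'})$ up to level $j+1$. The components of $\xi(x)$ and $\xi'(x)$ lie in $\mm$, so only words of length one contribute:
\[
\mu_\xi f-\mu_{\xi'}f\equiv-\sum_i(\xi_i-\xi_i')(x)\,\partial_if(x)\pmod{\mm^{j+1}}.
\]
Thus $\eta:=E_\xi-E_{\xi'}\equiv P_0(\xi-\xi')$, and in particular $P_0\eta\equiv\eta$. Since $\theta-E_\xi\equiv0$ modulo $\mm$, the difference in the lemma is congruent to $\eta+P_0(\theta-\theta'-\eta)\equiv P_0(\theta-\theta')$.
\end{proof}

\begin{prop}\label{balanced}
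{\rm(i)} For each admissible $\theta$ there is a unique admissible solution $\xi=r(\theta)$ of the equation $\xi=\Phi(\xi,\theta)$. It is balanced, and $r(\theta)=\theta$ if $\theta$ is balanced.

\noindent{\rm(ii)} The map $\xi\mapsto\xi(x)$ is a bijection from the balanced fields to $\mm^{\oplus n}$.
\end{prop}

\begin{proof}
(i) By Lemma \ref{key}, the map $\xi\mapsto\Phi(\xi,\theta)$ is a contraction for the finite $\mm$-adic filtration. Applying $1-\Pi_\xi$ to the equation shows that the fixed point is balanced. The last assertion follows from uniqueness.

(ii) Suppose that $\theta\equiv\theta'$ modulo $\mm^j$. By Lemma \ref{key} and induction, $r(\theta)\equiv r(\theta')$ modulo $\mm^j$, and then
\[
r(\theta)-r(\theta')\equiv P_0(\theta-\theta')\pmod{\mm^{j+1}}.
\]
If $\theta$ and $\theta'$ are balanced and agree at $x$, the right side vanishes. By induction on $j$ they are equal.

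For $v\in\mm^{\oplus n}$, viewed as a constant field, put $\chi(v)=r(\xi_0+v)(x)$. The same congruence shows that $v\mapsto\chi(v)-v$ is a contraction. Hence $\chi$ is a bijection of $\mm^{\oplus n}$, which proves surjectivity.
\end{proof}

\subsection{Global construction}\label{globalsec}

\begin{proof}[Proof of Theorem \ref{thmA}]
\emph{Existence.} Apply Proposition \ref{balanced} to the tautological $B$-point $x$ of a chart and to $\La=B\dlb e\drb/(e)^m$, and pass to the limit over $m$. We obtain a balanced field $\xi_e$ with $\xi_e(x)=e$. Put
\[
g(x,y,e)=\xi_e(x+y).
\]
By functoriality, the balanced field with value $v$ at any base point $x$ is $x+y\mapsto g(x,y,v)$.

The field $\xi_0$ is balanced, so $g(x,y,0)=E(x+y,x)$. Together with $g(x,0,e)=e$, this shows that $g=e+y$ up to degree $\ge2$. Now view $\xi_e$ over the truncations of $B[[y]]\dlb e\drb$, with $\mm=(y,e)$. It is also balanced for the base point $x+y$, where its value is $g(x,y,e)$. Computing its value at $x+y+y'$ from the two base points gives \eqref{cocycle}. The construction does not depend on the coordinates, so it defines an NC-stratification on $X$.

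\emph{Uniqueness.} Let $g'$ be any NC-stratification. The formula
\begin{equation}\label{Eprime}
E'(q,z)=g'(z,q-z,0)
\end{equation}
defines a map $E':\Om^1\to J$ lifting $-\id$. There is a unique automorphism $\psi$ of $\hat S(\Om^1)$ with $\psi_q(E'(q,z))=E(q,z)$. Lift it to an automorphism of $\TT$ by applying the $s_m$ to the images of the generators. After conjugating $g'$ by this lift, we may assume that $E'=E$.

Then the field $\theta_e(x+y)=g'(x,y,e)$ is admissible. Put
\[
\phi_x(e)=r(\theta_e)(x).
\]
By the congruence in the proof of Proposition \ref{balanced}(ii), $\phi_x(e)=e$ up to degree $\ge2$. So $\phi$ is a global automorphism of $\TT$. The cocycle condition for $g'$ says that $\theta_e$ is also the field attached in the same way to the base point $x+y$ and the value $g'(x,y,e)$. Computing $r(\theta_e)(x+y)$ from the two base points, we get
\[
g\bigl(x,y,\phi_x(e)\bigr)=\phi_{x+y}\bigl(g'(x,y,e)\bigr).
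\]
Hence $\phi$ conjugates $g'$ to $g$.

\emph{Assertions {\rm(2.)} and {\rm(3.)}.} By uniqueness, $g$ is conjugate on each chart to the standard NC-stratification. Proposition \ref{standard} then gives everything except the section. Put $\sigma(f)=\mu_{\xi_e}(f)\in\TT$. It has constant term $f$, and it is horizontal because $\mu_\xi$ is independent of the base point. As $\mu_{\xi_e}$ preserves the filtration by degree, the coefficient of $e^w$ in $\sigma(f)$ is a differential operator of order $\le|w|$ in $f$.

\emph{The converse.} An NC-stratification $g'$ gives a splitting $-E'$ of $J\to\Om^1$ by \eqref{Eprime}, hence a surjection $\TT\to\hat S(\Om^1)\simeq\PP$. A horizontal section $F$ with constant term $f$ satisfies $F(q,E'(q,z))=F(z,0)=f(z)$, so it maps to $p_1^*f$. Therefore a section as in (3.) extends to a continuous $\OO$-linear section $\hat S(\Om^1)\simeq\PP\to\TT$ of this surjection. Its component from degree $m$ to degree $m$ splits $T^m(\Om^1)\to S^m(\Om^1)$.
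\end{proof}

\begin{prop}\label{charzero}
Let $k\supset\mathbb Q$. For the jet splitting defined by a torsion free connection $\nabla$, the resulting NC-connection has $\nabla_1=\nabla$.
\end{prop}

\begin{proof}
The term $\nabla_1$ can be computed with commuting $e_i$. For $\La=A$, the radial fields $E(\cdot,z)$ with $z\equiv x$ modulo $\mm$ are balanced, as one sees by using $z$ as the base point. So $De$, evaluated at $e=E(q,z)$, is the differential of $E(q,z)$ in $q$. By \eqref{Eexp} this differential is $dq-\Gamma(dq,E)+O(E^2)$. Thus $\nabla_1(dx_l)=-\sum\Gamma^l_{ij}\,dx_i\otimes dx_j=\nabla(dx_l)$.
\end{proof}

Conversely, $\nabla_1$ is always torsion free \cite[Sec.\ 2.3]{PT}. So for $k\supset\mathbb Q$ the maps \eqref{split} split exactly when there is a torsion free connection.

\section{Connections in positive characteristic}\label{sec3}

\subsection{Truncated thickenings}

\begin{proof}[Proof of Theorem \ref{thmB}(i)]
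Example \ref{examples}.C provides $E$ modulo $J^{d+1}$ and $s_2,\dots,s_d$. On each chart extend these data to a jet splitting. We claim that the resulting $g$ does not depend on the extension modulo degree $>d$.

Give $y$ and $\mm$ degree one. The given data determine $\rho_w$ for $|w|\le d$. Together with $\xi$ modulo degree $>d$, they therefore determine $K_\xi$, $\mu_\xi$ and $E_\xi$ modulo degree $>d$. They determine $L$ only modulo degree $\ge d$. But in the formula for $\Phi$, the operator $P_\xi$ is applied only to fields of degree $\ge1$. So $\Phi$ is determined modulo degree $>d$. Hence so are $r$, $\chi^{-1}$ and $g$, which are obtained from it by iteration.

It follows that the sections of $\TT/\TT^{>d}$ which are horizontal modulo degree $>d$ form a globally defined sheaf of algebras. On each chart $g$ is conjugate to the standard NC-stratification. So this sheaf is a $(d)_I$-smooth thickening by Proposition \ref{standard}.
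\end{proof}

\subsection{An obstruction in order $p$}
The example rests on the failure of the identity $(x+y)^p=x^p+y^p$ in the free algebra.

\begin{proof}[Proof of Theorem \ref{thmB}(ii)]
Let $\mathbb F\subset k$ be a finite field with more than $p^2+1$ elements. Let $G$ be the group of automorphisms of $k[x,y,z]$ generated by the group $T$ of scalings $(x,y,z)\mapsto(sx,ty,uz)$, with $s,t,u\in\mathbb F^*$, and by
\[
\gamma:x\mapsto x+y,\qquad\beta:z\mapsto z+x^p,\qquad\beta':z\mapsto z+y^p .
\]
Each of the last three fixes the other two variables. The group $G$ is finite, since it preserves the $\mathbb F$-span of $x,y,z,x^p,y^p$. We have
\begin{equation}\label{rel}
\gamma\beta=\beta\beta'\gamma .
\end{equation}

Let $G$ act diagonally on $W=(\mathbb A^3)^3$, with coordinates $x_i,y_i,z_i$. The action is free on an open set $W^\circ$ whose complement has codimension $\ge3$. All Jacobian matrices are constant, so the trivial connection descends to a flat torsion free connection on $X=W^\circ/G$.

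Suppose that $X$ has a $(p)_I$-smooth thickening. By Lemma \ref{lift} and Proposition \ref{standard}, thickenings pull back along \'etale maps, uniquely up to unique isomorphism. So $W^\circ$ has a $G$-equivariant $(p)_I$-smooth thickening $\RR$. Its graded pieces are free on the $M_\nu$, and $H^0(W^\circ,\OO)=k[W]$, $H^1(W^\circ,\OO)=0$. Hence the coordinates lift globally, and comparing graded pieces gives
\[
\Gamma(W^\circ,\RR)\simeq k\langle x_i,y_i,z_i\rangle/I_{p+1}.
\]
The group $G$ preserves the ideal $\mm$ of the origin, and $I_{p+1}\subset\mm^{p+1}$. So the action of $G$ lifts to $k\langle x_i,y_i,z_i\rangle/\mm^{p+1}$. Since $|T|$ is prime to $p$, we may choose the lifts of the coordinates to be $T$-eigenvectors.

The element $\beta$ commutes with the subgroup $u=s^p$ of $T$. Under this subgroup, a word with $a$ letters $x_i$, $b$ letters $y_i$ and $c$ letters $z_i$ has weight $s^{a+pc}t^b$. For words of length $\le p$ the weight determines $a+pc$ and $b$, by the choice of $\mathbb F$. It follows that $\beta$ fixes all $x_i$ and $y_i$, and that $\beta(z_1)=z_1+f(x)$. Here $f$ is homogeneous of degree $p$ in $x_1,x_2,x_3$. It is nonzero, since its abelianization is $x_1^p$.

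In the same way $\beta'(z_1)=z_1+f'(y)$. The element $\gamma$ acts linearly, since it commutes with the subgroup $s=t$. Applying \eqref{rel} to $z_1$, we get
\[
f(x+y)=f(x)+f'(y).
\]
But the part of $f(x+y)$ which is linear in $y$ is nonzero, because replacing one letter $x_i$ of a word by $y_i$ never produces the same word twice. Since $p\ge2$, the right side has no such part. This is a contradiction.
\end{proof}

\section{Convergent NC-connections}\label{sec4}

\subsection{Convergent series}\label{convsec}
From now on $k=\C$. The constructions of Section \ref{sec2} use only Taylor expansions, so they apply to complex manifolds. Let $\La_1$ be the Banach algebra of series $\sum a_we^w$, $a_w\in\C$, with norm $\sum|a_w|<\infty$.

A section $F$ of $\TT$ is convergent exactly when, locally and for some $t>0$, the map $x\mapsto F(x,te)$ is bounded, hence holomorphic, with values in $\La_1$. It follows that products and compositions of convergent series are convergent. By the inverse function theorem in Banach spaces, so are the inverses of convergent automorphisms. By the Cauchy estimates, the series $[f]$ are convergent, and so are symmetrizations of convergent commutative series.

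Call an NC-stratification convergent if $g(x,y,e)$ is a convergent series in $e$ whose coefficients are holomorphic in $(x,y)$ on a common neighborhood of $y=0$.

\begin{lem}\label{ode}
An NC-connection is convergent if and only if the corresponding NC-stratification is.
\end{lem}

\begin{proof}
We have $D_je=\partial g/\partial y_j|_{y=0}$, which gives one implication. Conversely, suppose that the series $A_j(x,e)=D_je$ are convergent. For small $y$ and $t$, solve the equation
\[
\dot\xi(\tau)=\sum_jy_jA_j(x+\tau y,\xi(\tau)),\qquad\xi(0)=te,
\]
in $\La_1^n$. Then $\xi(1)$ is holomorphic in $(x,y)$, and its Taylor series in $y$ is $g(x,y,te)$.
\end{proof}

Let $f:U\to U'$ be an open holomorphic embedding between open sets of $\C^n$. A \emph{lift} of $f$ is an $n$-tuple $F$ of sections of $\RR_U$ with constant term $f$. It defines an isomorphism
\[
f^{-1}\RR_{U'}\to\RR_U,\qquad G\mapsto G\bigl(f(x),f(x)-F(x,e)\bigr),
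\]
which sends the coordinates $[x_i]=x_i-e_i$ to the $F_i$. Every filtered isomorphism over $f$ has this form. Indeed, two that agree on the coordinates differ in lowest degree by a derivation that kills the coordinates.

An \emph{analytic NC-smooth thickening} \cite[Sec.\ 5.1]{PT} is thus a sheaf glued from the $\RR_U$ by lifts of the coordinate changes. We call it \emph{convergent} if these lifts can be chosen convergent. Every $f$ has the convergent lift $[f]$, so the choice of coordinates in each chart is immaterial.

\subsection{Estimates for balanced fields}
We use the jet splitting of $\nabla$. Let $U$ be a coordinate ball, so small that $E(q,z)=-\exp_q^{-1}(z)$ is defined and holomorphic near $\overline U\times\overline U$. Let $U'$ be relatively compact in $U$. Let $\FF$ be the Banach algebra of bounded holomorphic maps $U\to\La_1$, and let $\FF_+$ be the closed ideal of maps with no constant term in $e$.

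For $x\in U'$, Taylor expansion at $x$ embeds $\FF$ in $\C\dlb e\drb[[y]]$. Section \ref{balsec} applies there, after passing to the limit over the quotients by $(e)^m$.

\begin{prop}\label{estimate}
There are $\varepsilon,C>0$ with the following property. For all $x\in U'$ and all $\eta\in\FF_+^n$ with $\|\eta\|<\varepsilon$, we have
\[
r(\xi_0+\eta)=\xi_0+\zeta(\eta),\qquad\zeta(\eta)\in\FF_+^n,\quad\|\zeta(\eta)\|\le C .
\]
The map $\eta\mapsto\zeta(\eta)$ is holomorphic, vanishes at $0$, and has derivative $P_0$ there.
\end{prop}

\begin{proof}
All bounds below are uniform in $x\in U'$. The point $z(q,u)=\exp_q(-\xi_0(q)-u)$ equals $x$ for $u=0$. So there is $c>0$ such that it is defined and lies in $U$ for all $q\in U$ and $|u_i|\le c$.

The series $\sum(\rho_wf)(q)e^w$ is the symmetrized Taylor series of $u\mapsto f(\exp_q(-u))$. Symmetrization commutes with translation by the central vector $\xi_0(q)$. Hence, for $\xi=\xi_0+\zeta$,
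\[
(K_\xi f)(q)=\sum_w\frac{\zeta(q)^w}{|w|!}\;\partial_u^wf(z(q,u))\big|_{u=0}.
\]
For $f\in\FF$, the Cauchy estimates bound the last factor by $|w|!\,c^{-|w|}\|f\|$. So $\Delta=K_\xi-K_0$ is a bounded operator on $\FF$, depends holomorphically on small $\zeta$, and satisfies
\[
\|\Delta\|\le\sum_{m\ge1}(n\|\zeta\|/c)^m,\qquad\text{where }\|\zeta\|=\max_i\|\zeta_i\| .
\]

On a small ball in $\FF_+^n$, formula \eqref{mu} therefore defines $\mu_\xi:\FF\to\La_1$ as a bounded holomorphic function of $\zeta$. Since $E$ and $L$ are bounded on $U\times U$, the same holds for $E_\xi$ and $P_\xi$. Thus $\|P_\xi-P_\xi^2\|=O(\|\zeta\|)$, and \eqref{Pi} converges on a smaller ball. Modulo each $(e)^m$ all these series are finite and agree with the formal ones.

It follows that $\Phi(\xi_0+\zeta,\xi_0+\eta)-\xi_0$ is a bounded holomorphic map from a ball in $\FF_+^n\times\FF_+^n$ to $\FF_+^n$, which vanishes at $0$. At $0$, the derivative of $\mu_\xi f$ is $-\sum\zeta_i(x)\partial_if(x)$. So the derivative of $E_\xi$ is $P_0\zeta$, and that of $\Phi$ is $P_0\zeta+P_0(\eta-P_0\zeta)=P_0\eta$. The equation for $r(\xi_0+\eta)$ thus has the form
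\[
\zeta=P_0\eta+Q(\zeta,\eta),
\]
where $Q$ is bounded, holomorphic, and vanishes to second order.

By the Cauchy estimates, $Q$ has Lipschitz constant $O(\delta)$ on the ball of radius $\delta$. For small $\eta$, the right side is therefore a contraction in $\zeta$ of a small ball. Its iterates converge uniformly to a holomorphic solution with the stated derivative. Modulo each $(e)^m$ the same iterates stabilize at the formal solution.
\end{proof}

\subsection{The convergent resolution}

\begin{proof}[Proof of Theorem \ref{thmC}]
(1.) Let $D$ be the NC-connection of Proposition \ref{charzero}. It is canonical, and it is algebraic if $X$ and $\nabla$ are. Apply Proposition \ref{estimate} to constant fields $v$. The map $\chi(v)=\zeta(v)(x)$ is holomorphic and bounded on a fixed ball, and its derivative at $0$ is the identity. So for some $t>0$, independent of $x\in U'$, the equation $\chi(v)=te$ has a solution in that ball.

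By Proposition \ref{balanced}(ii), $g(x,y,te)$ is the Taylor series of $\xi_0+\zeta(v)$, which is bounded in $\FF^n$ uniformly in $x$. The coefficient of $y^\alpha e^w$ in $g$ is holomorphic in $x$ by construction. By the Cauchy estimates it is bounded on $U'$ by $C_1^{|\alpha|+|w|+1}$ for some $C_1$. So $g$ and $D$ are convergent.

\emph{Uniqueness.} Let $D'$ be a convergent NC-connection. Its stratification $g'$ is convergent by Lemma \ref{ode}. We check that both conjugations of Section \ref{globalsec} are convergent. The function $E'$ in \eqref{Eprime} is holomorphic. So $\psi$ is convergent, and so is its symmetrization. We may therefore assume that $E'=E$.

For small $U$ and $t$, the field $\theta(q)=g'(x,q-x,te)$ then lies in $\xi_0+\FF_+^n$, and $\|\theta-\xi_0\|=O(t)$ uniformly in $x\in U'$. By Proposition \ref{estimate}, $\phi_x(te)=r(\theta)(x)$ is bounded in $\La_1^n$. Hence $\phi$ is convergent.

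(2.) By the uniqueness just proved, on each chart there is a convergent conjugation from $D$ to the standard NC-connection. So it suffices to treat the latter, on the stalk at $x=0$. The substitution $F(x,e)\mapsto F(x,e+x)$ is an automorphism of $\TT_0^c$, and it turns $D$ into the de Rham differential in $x$. The radial homotopy of the Poincar\'e lemma preserves the bounds that define convergence. So the higher cohomology vanishes, and the stalk of $\uH^0$ is the ring of convergent series in $e$ with constant coefficients.

(3.) The local conjugations identify the thickening with the sheaves $\RR_U$. On overlaps they differ by convergent automorphisms of $\TT$, so the transition functions are convergent. The subsheaf of convergent sections is dense because it contains the sections $[f]M_\nu$.
\end{proof}

\section{A manifold without convergent thickenings}\label{sec5}

We construct manifolds $X_\la$, for $|\la|=1$, whose thickenings involve division by the numbers $\la^{2j}-1$. We then use a Baire category argument in the manner of Cremer's nonlinearizable germs \cite{Cr}.

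\subsection{A cycle of commuting automorphisms}
For a vector space $V$ with linear coordinates, let $\GG(V)$ be the group, under composition, of invertible tuples of free formal power series in these coordinates without constant term. It contains $\mathrm{GL}(V)$ and maps onto the analogous commutative group.

Let $h$ be multiplication by $1/2$. Its centralizer in either group is $\mathrm{GL}(V)$. Solving degree by degree, one sees that an element with linear part $h$ is conjugate to $h$ by a unique element with identity linear part. It follows that, for a commutative automorphism $F$, every lift of $FhF^{-1}$ to $\GG(V)$ equals $\wt Fh\wt F^{-1}$ for a unique lift $\wt F$ of $F$.

Let $Y=\C^4\times\C^4$, with points $(u,u')$ and $u=(a,b,c,t)$. A \emph{shear} is an automorphism $f$ of $Y$ which, in suitable linear coordinates $z_1,\dots,z_8$, adds $z_2^2$ to $z_1$. The same formula defines a lift $\wt f\in\GG(Y)$. It commutes with
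\[
\beta_f=\operatorname{diag}(\tfrac14,\tfrac12,\tfrac13,\dots,\tfrac13).
\]
It is the only lift of $f$ that does so: the only nonlinear term allowed in the centralizer of $\beta_f$ is $z_2^2$, in the first component.

Put $\vartheta=\operatorname{ad}(a)^2$. Let $w\in\GG(Y)$ fix $a$, $t$ and $u'$, and multiply the column $(b,c)$ by
\[
A(\vartheta)=\begin{pmatrix}1&\vartheta\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\vartheta&1\end{pmatrix}=\begin{pmatrix}1+\vartheta^2&\vartheta\\\vartheta&1\end{pmatrix}.
\]
We claim that $w$ is a product of lifted shears. Write $x*y=xy+yx$. By polarization, such a product can add $x*y$ to a coordinate other than $x$ and $y$. The commutator of $t\mapsto t+a*c$ and $b\mapsto b+t*a$ adds $(a*c)*a$ to $b$. In the same way we can add $(a*a)*c$. Since $(a*a)*c-(a*c)*a=\vartheta c$, we can add $\vartheta c$ to $b$, and likewise $\vartheta b$ to $c$.

Thus $w=\wt f_1\cdots\wt f_l$ for some shears $f_i$. Put $F_i=f_1\cdots f_i$, so that $F_0=F_l=\id$. Define
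\[
h_i=F_ihF_i^{-1},\qquad b_i=F_{i-1}\beta_{f_i}F_{i-1}^{-1}=F_i\beta_{f_i}F_i^{-1},\qquad\tau=h,
\]
\[
\sigma(u,u')=(u',u),\qquad\sigma_\la(u,u')=(\la u',\la^{-1}u).
\]
In the cyclic sequence
\[
\tau,\ \sigma,\ h_0,\ b_1,\ h_1,\ \dots,\ b_l,\ h_l,\ \sigma_\la
\]
neighbors commute. Let $\Gamma$ be the group with one generator for each position in the sequence, and with these commutation relations only. For each $\la$ we obtain a polynomial action of $\Gamma$ on $Y$ which fixes the origin.

\begin{lem}\label{cycle}
If $\la$ is a root of unity, this action has no lift $\Gamma\to\GG(Y)$. Otherwise it lifts to an action on the sheaf $\RR_Y$.
\end{lem}

\begin{proof}
Suppose that a lift to $\GG(Y)$ is given. Write $\wt h_i=\wt F_ih\wt F_i^{-1}$, where $\wt F_i$ lifts $F_i$. After conjugation we may assume that $\wt F_0=\id$. Since $\wt b_i$ commutes with $\wt h_{i-1}$ and with $\wt h_i$, it equals both $\wt F_{i-1}\beta_{f_i}\wt F_{i-1}^{-1}$ and $\wt F_i\beta_{f_i}\wt F_i^{-1}$. So $\wt F_{i-1}^{-1}\wt F_i$ commutes with $\beta_{f_i}$, and hence equals $\wt f_i$. Therefore $\wt F_l=w$.

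It follows that $\wt\sigma=\sigma$ and $\wt\sigma_\la=w\sigma_\la w^{-1}$. Viewing $w$ also as a transformation of four variables, we find
\[
\wt\sigma_\la(u,u')=\bigl(w(\la u'),\la^{-1}w^{-1}(u)\bigr),\qquad\wt\sigma_\la\wt\sigma(u,u')=\bigl(w(\la u),\la^{-1}w^{-1}(u')\bigr).
\]
The product commutes with $\wt\tau$, so it is conjugate to its linear part. If $\la^m=1$, the map $u\mapsto w(\la u)$ must then have order dividing $m$. But its $m$-th power multiplies $(b,c)$ by $A(\la^{2m}\vartheta)\cdots A(\la^2\vartheta)$, whose upper left entry has degree $2m$ in $\vartheta$. This is a contradiction.

Now suppose that $\la$ is not a root of unity. The equation
\[
A(\la^2\vartheta)\Psi(\vartheta)=\Psi(\la^2\vartheta),\qquad\Psi(0)=1,
\]
has a solution $\Psi=\sum\Psi_j\vartheta^j$ in $\mathrm{GL}_2(\C[[\vartheta]])$, because it expresses $(\la^{2j}-1)\Psi_j$ through the earlier coefficients. Let $\psi$ fix $a,t$ and multiply $(b,c)$ by $\Psi(\vartheta)$. Then $w(\la\psi(u))=\psi(\la u)$. So $\hat\psi=\psi\times\psi$ commutes with $\sigma$ and satisfies $w\sigma_\la w^{-1}\hat\psi=\hat\psi\sigma_\la$.

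Put $\wt\tau=\hat\psi h\hat\psi^{-1}$, and define the other lifts by the formulas above. All relations then hold in $\GG(Y)$. These lifts are composed of polynomial automorphisms and $\hat\psi^{\pm1}$. The components of $\hat\psi^{\pm1}$ are series of iterated commutators of growing length, so they are global sections of $\RR_Y$. A horizontal section is determined by its value at the origin, so the relations hold on all of $Y$.
\end{proof}

\subsection{The manifolds $X_\la$}
The group $\Gamma$ is a finitely generated right-angled Artin group, and every such group embeds in some $\mathrm{GL}_N(\Z)$ \cite{HW}. Adding a trivial summand, we may assume that $\Gamma'=\Gamma\times\{\pm1\}$ embeds, with $-1$ acting as a scalar. Let
\[
W=Y\times\operatorname{Mat}_N(\C)^3,\qquad W^\circ=\{(y,M_1,M_2,M_3):\det M_j\ne0\text{ for some }j\}.
\]
Let $\Gamma'$ act on the $M_j$ by left multiplication, and on $Y$ as above, with $-1$ acting trivially on $Y$. The group $\mathrm{GL}_N(\C)$ acts freely and properly on $N\times3N$ matrices of rank $N$, and $\Gamma'$ is discrete in it. So $X_\la=W^\circ/\Gamma'$ is a complex manifold.

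If $\la$ is not a root of unity, Lemma \ref{cycle} and the linear action on the $M_j$ lift the action to $\RR_W$. In this case $X_\la$ has an analytic NC-smooth thickening.

We need to detect the obstruction at all roots of unity on one compact set. Write $M_j=t_j\cdot1+M_j^0$ with $M_j^0$ traceless. For $R\ge2$, using the operator norm, put
\[
B_R=\{\|y\|<R,\ \|M_j^0\|<R,\ |t_j|<3R\},\qquad W_R=B_R\cap\{\max_j|\det M_j|>1/R\}.
\]
The sets $W_R$ are relatively compact in $W^\circ$ and exhaust it.

\begin{lem}\label{hartogs}
One has $H^0(W_R,\OO)=\OO(B_R)$ and $H^1(W_R,\OO)=0$.
\end{lem}

\begin{proof}
For $S\subset\{1,2,3\}$, let $B_S\subset B_R$ be the Stein open set on which $|\det M_j|>1/R$ for all $j\in S$. The $j$-th inequality is automatic when $|t_j|\ge2R$. So for $j\in S$, the Cauchy integral in $t_j$ over a large circle is a left inverse to the restriction $\OO(B_{S\setminus j})\to\OO(B_S)$. It commutes with the restrictions in the other indices.

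The augmented \v Cech complex of the cover of $W_R$ by the $B_{\{j\}}$ is the total complex of the cube formed by the $\OO(B_S)$. Taking cokernels in the three directions in turn, we see that it is exact except at its last term.
\end{proof}

Choose $R_1>R_2>R_3\ge2$ so that, for all $|\la|=1$ and $i=1,2$, each generator of $\Gamma'$ maps $W_{R_{i+1}}$ into $W_{R_i}$ and $B_{R_{i+1}}$ into $B_{R_i}$. A \emph{partial lift at $\la$} is an analytic NC-smooth thickening of $W_{R_1}$, together with lifts of the generators $W_{R_2}\to W_{R_1}$ which satisfy the defining relations of $\Gamma'$ on $W_{R_3}$. These relations are equalities between words of length at most two.

\begin{lem}\label{partial}
There is no partial lift at a root of unity.
\end{lem}

\begin{proof}
Suppose that a partial lift is given. The graded pieces of the thickening are trivial bundles. So by Lemma \ref{hartogs} the coordinates lift, degree by degree, to global sections. This identifies the thickening with $\RR_{W_{R_1}}$.

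By Lemma \ref{hartogs} again, the coefficients of the lifted generators extend to $B_{R_2}$. Horizontality and the relations persist by analytic continuation. Evaluating each lift $F$ as $F(0,-e)$ at the fixed point $0$, we get a lift $\Gamma'\to\GG(W)$ of the action.

Let $\iota$ be the linear action of $-1$, and let $\wt\iota$ be its lift. Conjugation by $(\id+\iota\wt\iota)/2$, which lifts the identity, turns $\wt\iota$ into $\iota$. The lifts of the elements of $\Gamma$ then commute with $\iota$, so they preserve the locus $M_1=M_2=M_3=0$. Restricting to it gives a lift $\Gamma\to\GG(Y)$, which contradicts Lemma \ref{cycle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $\mathcal V=(V_i)$ be a finite cover of $W_{R_1}$ by its intersections with balls of rational center and radius. A partial lift that is trivialized over $\mathcal V$ is given by finitely many series. These are lifts of the identity on the sets $V_i\cap V_j$, and lifts of each generator $\gamma$ on the sets $V_j\cap W_{R_2}\cap\gamma^{-1}(V_i)$. They are subject to identities between their compositions. For $C\in\mathbb N$, let $\Sigma(\mathcal V,C)$ be the set of $\la$ for which there are such series with every coefficient of $e^w$ bounded by $C^{|w|+1}$.

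This set is closed. Indeed, let $\la_m\to\la$ with $\la_m\in\Sigma(\mathcal V,C)$. A compact subset of one of the domains for $\la$ lies in the corresponding domain for $\la_m$ when $m$ is large. By Montel's theorem and a diagonal argument, all coefficients converge locally uniformly along a subsequence. Horizontality and the identities pass to the limit, since in each degree they involve finitely many coefficients.

By Lemma \ref{partial}, $\Sigma(\mathcal V,C)$ contains no root of unity, so it is nowhere dense in the circle. There are countably many pairs $(\mathcal V,C)$. By Baire's theorem we can choose $\la$ which is not a root of unity and lies in none of these sets. Then $X_\la$ has an analytic NC-smooth thickening.

Suppose that $X_\la$ also has a convergent one. Pull it back to $W^\circ$, and use the linear coordinates of $W$ in every chart. The transition functions and the deck transformations are then given by convergent lifts. Cover the compact set $\overline{W_{R_1}}$ by finitely many rational balls, each relatively compact in a chart. By compactness, the resulting series satisfy the required bounds for some $C$. So $\la\in\Sigma(\mathcal V,C)$, contrary to the choice of $\la$.
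\end{proof}

\end{document}
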